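\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\valpha}{{\boldsymbol\alpha}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\Step}[1]{\par\smallskip\underline{\emph{Step #1:}}\enskip}

\title{Maximizing proper colorings with an unbounded number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial and Wilf asked which graphs with $n$ vertices and $m$ edges have the most proper $q$-colorings. For fixed $q$ the answer depends on $q$ in a delicate way, and even Tur\'an graphs can fail to be extremal. We solve the problem asymptotically at every fixed edge density whenever $q\to\infty$, with no assumption on the relative sizes of $q$ and $n$. Up to a factor $e^{o(n)}$, the maximum is always attained by the same graph: the complete multipartite graph with all parts equal except for one smaller part. We give an explicit formula for the maximum, and we show that for $q=O(n)$ every near-extremal graph differs from this graph in $o(n^2)$ edges. The error term is small enough that Razborov's theorem on the minimum density of triangles follows as a special case. This accounts for a similarity between the two problems noticed by Ma and Naves.
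\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G$, let $P_G(q)$ be the number of ways to color its vertices with $q$ colors so that adjacent vertices get different colors. This is the \emph{chromatic polynomial} of Birkhoff \cite{Birk}. Linial \cite{Lin} proved that among the graphs with $n$ vertices and $m$ edges, a single graph minimizes $P_G(q)$ for all $q$ at once. He and Wilf \cite{Wilf} independently asked for the maximum. This has proved much harder; see the survey \cite{LazS}.

The known sharp results mostly concern two extreme ranges of $q$. When $q$ exceeds a large power of $n$, the leading coefficients of $P_G$ decide the matter, and Lazebnik \cite{Laz91} used this to prove that balanced Tur\'an graphs are extremal. When $q$ is fixed, Loh, Pikhurko and Sudakov \cite{LPS} reduced the problem to an optimization in $2^q-1$ variables, and solved it for $q=3$ and for edge densities below about $1/(q\log q)$. Norine \cite{Nor} and Fuentes \cite{Fue} settled further cases at Tur\'an densities. Ma and Naves \cite{MN} proved that for fixed $q$ the extremal graphs are close either to a complete multipartite graph, with a possibly large number of parts, or to a member of one further family. They also showed that Tur\'an graphs are not always extremal. Between these two ranges, for instance when $q$ is proportional to $n$, neither method applies. Csikv\'ari, Frenkel, Hladk\'y and Hubai \cite{CFHH} showed that $P_G(cn)^{1/n}/n$ converges along convergent dense graph sequences if $c>8$, but we know of no earlier determination of its maximum at general edge densities.

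We show that one graph is asymptotically extremal for all large $q$. Let $t_r(n)$ be the number of edges of the Tur\'an graph $T_r(n)$. Given $1\le m\le\binom n2$, let $r$ be the least integer with $t_r(n)\ge m$. Define $L(n,m)$ to be the complete $r$-partite graph on $n$ vertices whose first $r-1$ parts are as equal as possible, and whose last part is as small as possible subject to the graph having at least $m$ edges. Lov\'asz and Simonovits \cite{LS} conjectured that this graph asymptotically minimizes the number of cliques of each size. This was proved by Razborov \cite{Raz} for triangles, by Nikiforov \cite{Nik} for $K_4$, and by Reiher \cite{Rei} in general.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n,q\ge2$ and $1\le m\le t_q(n)$ be integers, and write $m=\frac{s-1}{2s}n^2$. Then every graph $G$ with $n$ vertices and $m$ edges satisfies
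\[
 P_G(q)\le P_{L(n,m)}(q)\cdot\exp\Big(Cs\Big(\frac nq+n^{2/3}\log n\Big)\Big).
\]
\end{theorem}

If $m>t_q(n)$ there are no proper $q$-colorings. Deleting the surplus edges of $L(n,m)$ destroys no colorings. So Theorem~\ref{thm:main} solves the Linial--Wilf problem up to a factor $e^{o(n)}$ whenever $s$ is bounded and $q\to\infty$. For fixed $q$, an error exponential in $n$ is unavoidable by the examples in \cite{MN}.

We also find the value of the maximum. For real $s\ge1$, let $\valpha(s)=(\alpha_1,\dots,\alpha_r)$, with $r=\lceil s\rceil$, be the unique vector satisfying
\[
 \alpha_1=\dots=\alpha_{r-1}\ge\alpha_r>0,\qquad \sum_i\alpha_i=1,\qquad \sum_i\alpha_i^2=\frac1s .
\]
For $\lambda>0$ put
\begin{equation}\label{eq:F}
 F_\lambda(s):=\min_{x_1,\dots,x_r>0}\left\{\frac1\lambda\log\Big(1+\sum_i(e^{x_i}-1)\Big)-\sum_i\alpha_i\Big(1+\log\frac{x_i}{\lambda\alpha_i}\Big)\right\}.
\end{equation}
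Theorem~\ref{thm:main} is an immediate consequence of the following two bounds.

\begin{theorem}\label{thm:value}
Under the assumptions of Theorem~\ref{thm:main}, with absolute implied constants,

(i) $\log P_G(q)\le n\log q+nF_{n/q}(s)+O(sn^{2/3}\log n)$;

(ii) $\log P_{L(n,m)}(q)\ge n\log q+nF_{n/q}(s)-O(sn/q+sn^{2/3}\log n)$.
\end{theorem}

Our next result describes the extremal graphs. Two graphs are \emph{$d$-close} if they can be made isomorphic by adding or deleting at most $d$ edges.

\begin{theorem}\label{thm:stability}
For any reals $s>1$ and $K,\eps>0$ there is $\delta>0$ such that the following holds for all integers $n,q$ with $1/\delta\le q\le Kn$. Let $G$ have $n$ vertices and $m$ edges, where $|m/n^2-\frac{s-1}{2s}|\le\delta$. If $P_G(q)\ge e^{-\delta n}P_{L(n,m)}(q)$, and in particular if $G$ is extremal, then $G$ is $\eps n^2$-close to $L(n,m)$.
\end{theorem}

Ma and Naves \cite{MN} asked whether, for every real $s>1$ and every large fixed $q$, the extremal graphs are $o(n^2)$-close to complete $\lceil s\rceil$-partite graphs. Theorem~\ref{thm:stability} gives this with an error that vanishes as $q\to\infty$, identifies the part sizes, and allows linearly many colors. They also found the vector $\valpha(s)$ as the solution of a continuous relaxation over complete multipartite graphs, and pointed out its resemblance to the extremal graphs for the clique problem. In fact, the triangle case of that problem is contained in Theorem~\ref{thm:main}: taking $q=\lceil n^{10/9}\rceil$ gives another proof of Razborov's theorem.

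\begin{corollary}[Razborov \cite{Raz}]\label{cor:triangles}
If $s$ is bounded, every graph with $n$ vertices and $m=\frac{s-1}{2s}n^2$ edges has at least as many triangles as $L(n,m)$, up to $o(n^3)$.
\end{corollary}

The triangle problem has a large family of asymptotically extremal graphs \cite{PR}. By Theorem~\ref{thm:stability}, counting colorings singles out one member of that family.

\subsection{Notation}
Logarithms are natural, and vectors are written in boldface. We write $\one_T$ for the indicator function of a set $T$ and $|T|$ for its measure. All sets and functions are measurable, and we ignore null sets when no confusion can arise. The open and closed neighborhoods of a vertex $i$ are $N(i)$ and $N[i]$. The entropy of $\valpha(s)$ is $H(s):=-\sum_i\alpha_i\log\alpha_i$.

\subsection{Organization}
Section~\ref{sec:opt} reduces the problem, for arbitrary $q$, to an optimization over graph limits. Section~\ref{sec:structure} solves this optimization and is the main part of the paper. We prove Theorem~\ref{thm:value} and Corollary~\ref{cor:triangles} in Section~\ref{sec:count}, and Theorem~\ref{thm:stability} in Section~\ref{sec:stab}. We close with some open problems.

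\section{The optimization problem}\label{sec:opt}

A \emph{kernel} is a symmetric function $U:[0,1]^2\to[0,1]$. We write $\rho(U):=\iint U$, and call $U_v:=U(v,\cdot)$ the \emph{row} of $v$. Our kernels record \emph{non-adjacency}. Thus the kernel $U_G$ of an $n$-vertex graph $G$ is obtained by giving each vertex an interval of length $1/n$, and putting $U_G=0$ on the pairs of intervals that correspond to edges and $U_G=1$ elsewhere. If $G$ has $\frac{s-1}{2s}n^2$ edges, then $\rho(U_G)=1/s$. A set $T$ is \emph{independent} if $U=1$ almost everywhere on $T^2$. We say that $U$ has \emph{type} $(\alpha_i)$ if $U=\sum_i\one_{A_i\times A_i}$ almost everywhere, for a finite or countable partition with $|A_i|=\alpha_i$.

For a bounded function $x\ge0$, define
\[
 Z_U(x):=\sum_{k\ge0}\frac1{k!}\int_{[0,1]^k}\prod_{i}x(v_i)\prod_{i<j}U(v_i,v_j)\,dv_1\cdots dv_k ,
\]
where the term $k=0$ is $1$. This is strictly increasing in $x$, its derivative in the direction $g$ is $\int g(v)Z_U(U_vx)\,dv$, and
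\begin{equation}\label{eq:submult}
 1\le Z_U(x)\le e^{\int x},\qquad Z_U(x+x')\le Z_U(x)Z_U(x').
\end{equation}
A \emph{weight} is a positive function $y$ with $\log y$ bounded. Our objective function is
\[
 F_\lambda(U):=\inf_{y}\Big\{\frac1\lambda\log Z_U(\lambda y)-\int(1+\log y)\Big\},
\]
the infimum being over all weights. Taking $y=1$ shows that $F_\lambda(U)\le0$.

Suppose that $U$ is $\{0,1\}$-valued and constant on each $A_i\times A_j$, for a partition into independent sets $A_i$. Then $Z_U(x)$ depends only on the numbers $x_i=\int_{A_i}x$, and equals
\begin{equation}\label{eq:Zstep}
 Z(\vx)=\sum_I\prod_{i\in I}(e^{x_i}-1),
\end{equation}
where $I$ runs over the finite sets for which $\bigcup_{i\in I}A_i$ is independent. By concavity of the logarithm, it suffices to use weights that are constant on each $A_i$. In particular, $F_\lambda(U)=F_\lambda(s)$ if $U$ has type $\valpha(s)$. The following theorem, proved in Section~\ref{sec:structure}, says that these kernels are the only maximizers.

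\begin{theorem}\label{thm:kernel}
Let $\lambda>0$ and $s>1$. Every kernel $U$ with $\rho(U)\le1/s$ satisfies $F_\lambda(U)\le F_\lambda(s)$, with equality only if $U$ has type $\valpha(s)$.
\end{theorem}

The inequality is trivial for $s=1$, since $F_\lambda(1)=0$.

\subsection{Some preliminaries about graph limits}
The \emph{cut distance} between kernels $U$ and $U'$ is the infimum of $\sup_{S,T}|\int_{S\times T}(U-U')|$ over all measure-preserving relabelings of $U'$. Convergence of kernels always refers to this distance. We use three standard facts; see \cite[Chapters 9 and 10]{Lov}.
\begin{itemize}
\item \emph{Compactness.} Every sequence of kernels has a convergent subsequence.
\item \emph{Counting.} If $U_n\to U$, then after relabeling the $U_n$, each term of $Z_{U_n}(x)$ converges to the corresponding term of $Z_U(x)$, for every bounded $x$.
\item \emph{Sampling.} If $S$ is a uniformly random $k$-subset of the vertices of a graph $G$, then the cut distance between $U_{G[S]}$ and $U_G$ tends to $0$ in probability as $k\to\infty$, uniformly in $G$.
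\end{itemize}
An infimum of continuous functions is upper semicontinuous. So the counting fact and dominated convergence show that $F_\lambda(U)$ is upper semicontinuous in $(\lambda,U)$.

\subsection{From graphs to kernels}
The reduction is a random form of Zykov symmetrization \cite{Zyk}.

\begin{lemma}\label{lem:blowup}
Let $G$ be a $q$-colorable graph on $n\ge2$ vertices. There is a random $n$-vertex graph $G'$ such that
\[
 \log\big(P_G(q)/q^n\big)\le n\,\E F_{n/q}(U_{G'})+O(n^{2/3}\log n),\qquad \E|\rho(U_{G'})-\rho(U_G)|=O(n^{-1/3}),
\]
and the cut distance between $U_{G'}$ and $U_G$ tends to $0$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $k=\lceil n^{2/3}\rceil$, and fix sizes $n_1,\dots,n_k$ that are as equal as possible and sum to $n$. Take a uniformly random partition of $V(G)$ into sets $V_i$ of these sizes, and independent uniformly random vertices $v_i\in V_i$. In $G'$, the sets $V_i$ and $V_j$ are completely joined if $v_iv_j\in E(G)$, and there are no other edges.

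Given the partition, we can turn $G$ into $G'$ one class at a time. At step $i$ we delete the edges inside $V_i$, and then give every vertex of $V_i$ the current neighborhood of $v_i$. For a proper coloring $\chi$ of the current graph outside $V_i$, let $c_v(\chi)$ be the number of colors available at $v\in V_i$. By H\"older's inequality, the number of colorings before the step is at most
\[
 \sum_\chi\prod_{v\in V_i}c_v(\chi)\le\prod_{v\in V_i}\Big(\sum_\chi c_v(\chi)^{n_i}\Big)^{1/n_i}.
\]
The inner sum on the right is the number of colorings after the step when $v_i=v$. Hence $\log P_G(q)\le\E\log P_{G'}(q)$.

Let $G'(\vN)$ be the graph obtained from $G'$ by changing the class sizes to $N_1,\dots,N_k$. Choosing the $q$ color classes separately gives the standard identity
\begin{equation}\label{eq:egf}
 \sum_{\vN}P_{G'(\vN)}(q)\prod_i\frac{x_i^{N_i}}{N_i!}=Z(\vx)^q ,
\end{equation}
with $Z$ as in \eqref{eq:Zstep}. Keep only the term $\vN=(n_i)$, use $n_i!\le en(n_i/e)^{n_i}$, and optimize $\vx$. This gives $\log(P_{G'}(q)/q^n)\le nF_{n/q}(U_{G'})+k\log(en)$, which proves the first claim.

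The tuple $(v_i)$ is a uniformly random tuple of distinct vertices. So the last claim follows from the sampling fact, and $\E\rho(U_{G'})=\rho(U_G)+O(1/k)$. The events $v_iv_j\in E(G)$ for disjoint pairs of indices have covariance $O(1/n)$. Hence $\rho(U_{G'})$ has variance $O(1/k)$, and the second claim follows.
\end{proof}

\subsection{Basic properties of complete multipartite kernels}
For real $q>0$ and $\vN\in\R_{>0}^r$, put $Z(\vx)=1+\sum_i(e^{x_i}-1)$ and
\[
 \Lambda_q(\vN):=\min_{\vx>0}\Big\{q\log Z(\vx)-\sum_iN_i\Big(1+\log\frac{qx_i}{N_i}\Big)\Big\}.
\]
Thus $\Lambda_q\le0$ and $\Lambda_q(n\valpha(s))=nF_{n/q}(s)$. In the variables $\log x_i$, the expression in braces is coercive and has a positive definite Hessian. So its minimizer is unique and smooth in $(q,\vN)$. It satisfies
\begin{equation}\label{eq:saddle}
 qx_ie^{x_i}=N_iZ(\vx),\qquad \partial\Lambda_q/\partial N_i=x_i-\log Z(\vx).
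\end{equation}
If $N_j\ge N_i$, it follows that $0\le x_j-x_i\le\log(N_j/N_i)$. Since $e^{x_{\max}}\le Z\le re^{x_{\max}}$, we obtain
\begin{equation}\label{eq:lip}
 x_{\max}\le rN_{\max}/q,\qquad |\partial\Lambda_q/\partial N_i|\le\log(rN_{\max}/N_i).
\end{equation}
As $N_r\to0$, the value $\Lambda_q(\vN)$ tends to $\Lambda_q(N_1,\dots,N_{r-1})$. For the upper bound take $x_r=N_r$, and for the lower bound use that the optimal $x_r$ stays bounded. Hence $F_\lambda(s)$ is continuous in $s$.

\begin{lemma}\label{lem:F}
(i) For $1\le s'\le s$ and $0<\eta\le1/2$, uniformly in $\lambda$,
\[
 0\le F_\lambda(s')-F_\lambda(s)\le O\Big(s\log\frac1\eta\Big)\cdot\Big(\frac1{s'}-\frac1s+\eta\Big).
\]

(ii) If $U$ has type $(\pi_j)$, then $F_\lambda(U)\ge\sum_j\pi_j\log\pi_j$. In particular $F_\lambda(s)\ge-H(s)$.

(iii) For fixed $s$ and $\lambda\to\infty$, we have $F_\lambda(s)\le-H(s)+(H(s)+o(1))/\lambda$.
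\end{lemma}

\begin{proof}
(i) On an interval $r-1<s\le r$, write $\valpha(s)=(\alpha,\dots,\alpha,\beta)$ and use $\beta\in(0,1/r]$ as the parameter. Then $d(1/s)/d\beta=-2(\alpha-\beta)$, and by \eqref{eq:saddle},
\[
 -\log(\alpha/\beta)\le dF_\lambda/d\beta=x_r-x_1\le0 .
\]
If $\beta\ge\eta$, then $\log(\alpha/\beta)\le\frac{\alpha-\beta}\alpha(1+\log(\alpha/\beta))\le r(\alpha-\beta)(1+\log(1/\eta))$. The range $\beta<\eta$ changes $F_\lambda$ by at most $\eta(1+\log(1/\eta))$. Summing over at most $s$ intervals gives (i).

(ii) For a weight $y$, let $M=\max_j\int_{A_j}y$. Then $Z_U(\lambda y)\ge e^{\lambda M}$ and $\int\log y\le\sum_j\pi_j\log(M/\pi_j)$. Now use $M\ge1+\log M$.

(iii) Take $x_i=\lambda+\log\alpha_i$ in \eqref{eq:F}, so that $Z(\vx)\le e^\lambda$.
\end{proof}

The next lemma is a standard Lagrange multiplier argument. For $\psi(u)=u\log u$, see \cite{HT} and \cite[Section 6.1]{MN}.

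\begin{lemma}\label{lem:seq}
Let $s>1$, and let $\psi$ be smooth on $(0,1]$ with $\psi'$ strictly increasing and strictly concave. Suppose that a finite or infinite positive sequence $(u_i)$ attains a finite maximum of $\sum\psi(u_i)$ subject to $\sum u_i=1$ and $\sum u_i^2\le1/s$. Then it is a permutation of $\valpha(s)$.
\end{lemma}

\begin{proof}
We have $\sum u_i^2=1/s$, since otherwise we could gain by moving two terms apart. If all terms are equal, we are done. Otherwise the two constraints have independent gradients, and varying finitely many terms at a time gives constants $A,B$ with $\psi'(u_i)=A+Bu_i$ for all $i$. By strict concavity, the terms take exactly two values $\alpha>\beta$, and $\psi''(\beta)>B$. If $u_i=u_j=\beta$ with $i\ne j$, then the direction $\ve_i-\ve_j$ is tangent to both constraints and violates the second order condition for a maximum. So $\beta$ occurs only once.
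\end{proof}

\section{The structure of the maximizers}\label{sec:structure}

In this section we prove Theorem~\ref{thm:kernel}. We begin by removing the logarithm from the objective function. For $t>0$, let
\[
 f_t(U):=\inf_y\Big\{Z_U(ty)-t\int(1+\log y)\Big\}.
\]
Writing $\log Z=\min_{\tau>0}(Z/\tau+\log\tau-1)$ and replacing $y$ by $\tau y$, we find
\[
 \lambda F_\lambda(U)=\inf_{\tau>0}\big\{f_{\lambda\tau}(U)/\tau+(1-\lambda)\log\tau-1\big\}.
\]
For a kernel of type $\valpha(s)$ this infimum is attained, because the minimum in \eqref{eq:F} is. Using the optimal $\tau$, we see that Theorem~\ref{thm:kernel} follows from the next statement.

\begin{theorem}\label{thm:structure}
Let $t>0$ and $s>1$. The maximum of $f_t$ over the kernels with $\rho(U)\le1/s$ is attained precisely by the kernels of type $\valpha(s)$.
\end{theorem}

Like $F_\lambda$, the function $f_t$ is upper semicontinuous, so a maximizer $U$ exists by compactness. We determine it in seven steps.

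\Step{1} Almost every row of $U$ maximizes one and the same functional.
\Step{2} $U$ is $\{0,1\}$-valued, and its domain is a countable union of independent sets.
\Step{3} $U$ has countably many distinct rows, and the graph $\Gamma$ of non-adjacencies between the corresponding classes is bipartite.
\Step{4} The neighborhoods on one side of $\Gamma$ are nested.
\Step{5} If $\Gamma$ has any edges, they form a star with two leaves.
\Step{6} $\Gamma$ has no edges.
\Step{7} $U$ has type $\valpha(s)$.
\medskip

Symmetrization by itself gives bounds that are sharp only at Tur\'an densities, as in the theorem of Bollob\'as on cliques \cite{Bol}. To reach the other densities, we play symmetrizations that add edges against symmetrizations that remove them (Steps 3 and 4). Step 1 is a variational argument in the spirit of Razborov \cite{Raz}. The plan of excluding small configurations until only a star with two leaves remains comes from Ma and Naves \cite{MN}. Their spectral arguments rely on having a linear objective function, so ours have to be different.

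Throughout the section, $\Omega$ is the interval $[0,1]$ with $t$ times Lebesgue measure, and all measures and integrals refer to this measure. Accordingly, we write $Z_U(y)$ for the quantity previously called $Z_U(ty)$, and $f$ for $f_t$. Put $e(U):=\iint U=t^2\rho(U)$. For a tuple $J=(v_1,\dots,v_k)$ and a function $g$, let $g(J)=\prod_ig(v_i)$ and $U(J)=\prod_{i<j}U(v_i,v_j)$. Let $dJ$ be the measure on tuples which is $1/k!$ times the product measure on $\Omega^k$; the empty tuple has mass $1$. Then
\[
 Z_U(y)=\int U(J)y(J)\,dJ,\qquad f(U)=\inf_y\Big\{Z_U(y)-\int(1+\log y)\Big\}.
\]

\subsection{Replacing rows}

\begin{lemma}\label{lem:weight}
For every kernel $U$, the infimum defining $f(U)$ is attained by a unique weight $y$. It satisfies $y(v)=1/Z_U(U_vy)$ and $e^{-t}\le y\le1$.
\end{lemma}

\begin{proof}
The gradient of the functional at $v$ is $Z_U(U_vy)-1/y(v)$. By \eqref{eq:submult}, the functional does not increase if we first replace $y$ by $\min(y,1)$ and then by $\max(y,e^{-t})$. As a function of $\log y$ it is strictly convex, and it is $L^2$-continuous on the weakly compact convex set $\{-t\le\log y\le0\}$. So there is a unique minimizer over all weights, and the gradient vanishes there.
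\end{proof}

Given $U$ and its optimal weight $y$, we define, for $g:\Omega\to[0,1]$,
\[
 a(g):=Z_U(gy),\qquad d(g):=\int g,\qquad a_v:=a(U_v)=1/y(v),\qquad d_v:=d(U_v).
\]
Let $|T|>0$ and $R=\Omega\setminus T$. A \emph{replacement on $T$} is a kernel $U'$ with $U'=U$ on $R^2$ and $U'=1$ on $T^2$. It is specified by its rows $U'_v$, $v\in T$.

\begin{lemma}\label{lem:replace}
If $U'$ is a replacement on $T$, then
\[
 f(U')-f(U)\ge\int_T\log\frac{a(U'_v)}{a_v}\,dv-\gamma,
\]
where $\gamma=0$ if $T$ is independent in $U$, and $\gamma=|T|(e^{|T|}-1)$ otherwise. Suppose that $T$ is independent, that $R$ is a countable union of independent sets, and that equality holds. Then
\begin{equation}\label{eq:rigid}
 \int_T\frac{U'(v,w)}{a(U'_v)}\,dv=\int_T\frac{U(v,w)}{a_v}\,dv\qquad\text{for almost every }w\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $J$ ranges over tuples in $R$. Let
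\[
 b(J)=Z_U\Big(y\one_T\prod_{w\in J}U_w\Big),\qquad d\nu=U(J)y(J)b(J)\,dJ .
\]
Splitting a tuple in $\Omega$ into its parts in $R$ and in $T$ shows that $\int g(J)\,d\nu=Z_U(gy)$ whenever $g=1$ on $T$. Differentiating this at $g=1$ and using Lemma~\ref{lem:weight}, we get $\int\sum_{w\in J}h(w)\,d\nu=\int_Rh$ for every bounded $h$.

Let $y'$ be the optimal weight for $U'$. Since $U'=1$ on $T^2$, we have $Z_{U'}(y')=\int e^{\theta(J)}d\nu$, where
\[
 \theta(J)=\sum_{w\in J}\log\frac{y'(w)}{y(w)}+\int_TU'_v(J)y'(v)\,dv-\log b(J).
\]
By \eqref{eq:submult}, $\log b(J)\le\int_TU_v(J)y(v)\,dv$, with equality if $T$ is independent. Therefore
\[
 \int\log b\,d\nu\le\int_T\frac{a(\max(U_v,\one_T))}{a_v}\,dv\le|T|+\gamma,
\]
where the last step uses \eqref{eq:submult} and $y\le1$. Now $e^\theta\ge1+\theta$ gives
\[
 Z_{U'}(y')\ge Z_U(y)+\int_R\log\frac{y'}y+\int_T\big(a(U'_v)y'(v)-1\big)\,dv-\gamma .
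\]
Applying $z-1\ge\log z$ in the last integral proves the inequality.

In the case of equality, $y'(v)=1/a(U'_v)$ on $T$, and $\theta=0$ almost everywhere with respect to $\nu$. The last two terms of $\theta(J)$ are bounded uniformly in $J$. Suppose that $y'\ne y$ on a positive measure subset of $R$. Then there is an independent set $E\subseteq R$ of positive measure on which $\log(y'/y)$ has constant sign and is bounded away from $0$. For large $k$ we would have $\theta\neq0$ on $E^k$, although $\nu(E^k)>0$. So $y'=y$ on $R$. The equation $\theta(J)=0$ for $J=(w)$ is now \eqref{eq:rigid} for $w\in R$. For the empty tuple, it is \eqref{eq:rigid} for $w\in T$.
\end{proof}

From now on $U$ is a fixed maximizer in Theorem~\ref{thm:structure}. It is not identically $1$, because $s>1$. It is not identically $0$, because Lemma~\ref{lem:weight} shows that every nonzero kernel has a larger value of $f$ than the zero kernel.

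\subsection{Step 1: the first order condition}

\begin{proposition}\label{prop:1}
There is $B>0$ such that almost every row $U_v$ maximizes $\ell(g):=\log a(g)-Bd(g)$ over all $g:\Omega\to[0,1]$.
\end{proposition}

\begin{proof}
Let $\mathcal N\subseteq\R^2$ be the convex hull of all points $(d(g),\log a(g))$. Let $\mathcal A$ be the convex hull of the essential range of $v\mapsto(d_v,\log a_v)$. We claim that there are no $P\in\mathcal N$ and $Q\in\mathcal A$ with $P_1<Q_1$ and $P_2>Q_2$.

Suppose there are, and fix a small $\eta>0$. For every small $\eps>0$ there is a set $T$ of measure $\eps$ on which the average of $(d_v,\log a_v)$ is within $\eta$ of $Q$. The point $P$ is a convex combination of the points of some functions $g_j$. Divide $T$ in the same proportions, and replace the rows in the $j$th piece by $\max(g_j,\one_T)$. By Lemma~\ref{lem:replace},
\[
 e(U')-e(U)\le2\eps(P_1-Q_1+\eta)+O(\eps^2),\qquad f(U')-f(U)\ge\eps(P_2-Q_2-\eta)-O(\eps^2).
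\]
This contradicts maximality and proves the claim.

Separating the convex set $\mathcal N-\mathcal A$ from an open quadrant, we obtain $B,c\ge0$, not both zero, such that for almost every $v$,
\[
 c\log a(g)-Bd(g)\le c\log a_v-Bd_v\qquad\text{for all }g .
\]
If $c=0$, then $g=0$ gives $U=0$. If $B=0$, then $g=1$ gives $U=1$. So we may take $c=1$ and $B>0$.
\end{proof}

Let $A$ be the maximum of $\ell$, and call $g$ \emph{tight} if $\ell(g)=A$. Put
\[
 \kappa(v,w):=\frac{a(U_vU_w)}{a_va_w}\le\frac1{a_v}.
\]
The gradient of $\ell$ at $U_v$ is the function $w\mapsto\kappa(v,w)-B$. So whenever $U_v$ is tight, almost every $w$ satisfies
\begin{equation}\label{eq:edge}
 U(v,w)>0\ \Rightarrow\ \kappa(v,w)\ge B,\qquad U(v,w)<1\ \Rightarrow\ \kappa(v,w)\le B .
\end{equation}
Applying this to a nonzero tight row gives $B\le1/a_v<1$.

\subsection{Step 2: covering by independent sets}

\begin{proposition}\label{prop:2}
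Up to null sets, $U$ is $\{0,1\}$-valued and $\Omega$ is a countable union of independent sets.
\end{proposition}

\begin{proof}
Let $\Omega_1$ be a countable union of independent sets of the largest possible measure. Then $\Omega_0=\Omega\setminus\Omega_1$ contains no independent set of positive measure.

\emph{First, $U$ is $\{0,1\}$-valued on $\Omega\times\Omega_1$.} Let $T$ be independent, and let $E=\{w\in T:Ba_w=1\}$. For almost all $w,z\in E$, \eqref{eq:edge} gives $a(U_wU_z)\ge a_w=a_z$. Hence $U_wU_z=U_w=U_z$, and $U$ is $\{0,1\}$-valued on $\Omega\times E$.

Now suppose that a tight row $U_v$ takes values in $[\delta,1-\delta]$ on a set $S\subseteq T\setminus E$ of positive measure, where $\delta>0$. For $|\tau|\le\delta$,
\[
 a(U_v+\tau\one_S)=\int U(J)U_v(J)y(J)\exp\Big(\int_S(U_v(w)+\tau)y(w)U_w(J)\,dw\Big)dJ,
\]
where $J$ ranges over tuples outside $S$. The logarithm of this is strictly convex in $\tau$, unless $\int_Sy(w)U_w(J)\,dw$ is almost everywhere constant on the support of the integrand. Since $U_v$ is tight, it must be constant. Comparing the empty tuple with tuples of length one, and recalling that $S$ is independent, we find $U_vU_w=U_v$ for almost every $w\in S$. Then \eqref{eq:edge} gives $B=\kappa(v,w)=1/a_w$, contrary to $w\notin E$.

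\emph{Second, $\kappa(v,v)\le B$ on $\Omega_0$.} In the separable Hilbert space $L^2(U(J)y(J)\,dJ)$, let $\phi_v(J)=U_v(J)/a_v$. Then $\kappa(v,w)=\langle\phi_v,\phi_w\rangle$. If the claim fails, the essential range of $v\mapsto\phi_v$ on $\Omega_0$ contains a point $\phi$ with $\|\phi\|^2>B$. The preimage in $\Omega_0$ of a small ball around $\phi$ has positive measure, and it is independent by \eqref{eq:edge}. This is impossible.

\emph{Third, $U=0$ on $\Omega_0^2$.} For almost every pair in $\Omega_0^2$ with $U(v,w)>0$, we have $\|\phi_v-\phi_w\|^2\le2B-2B=0$. Evaluating on tuples of length at most one gives $U_v=U_w$. If such pairs have positive measure, Fubini's theorem gives a set $T\subseteq\Omega_0$ of positive measure on which all rows are equal, and such that $U$ is a constant $c>0$ on $T^2$. Here $c<1$, as $T$ is not independent.

Let $\sigma$ be $1$ on half of $T$, $-1$ on the other half, and $0$ outside $T$. For small $\eps>0$, the kernel $U'(v,w)=U(v,w)+\eps\sigma(v)\sigma(w)$ has $e(U')=e(U)$. By Lemma~\ref{lem:weight} and the symmetry between the halves, its optimal weight $y'$ is constant on $T$. Expand each product $U'(J)$ in $Z_{U'}(y')$ according to the graph formed by the pairs that contribute $\eps\sigma\sigma$. A graph with a vertex of odd degree contributes $0$ after integration. Every other graph contributes a nonnegative amount, and a triangle contributes a positive amount. So $Z_{U'}(y')>Z_U(y')$ and $f(U')>f(U)$, a contradiction.

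\emph{Finally, $|\Omega_0|=0$.} For almost every $v\in\Omega_0$, the row $U_v$ is $\{0,1\}$-valued and vanishes on $\Omega_0$. So $1/a_v=\kappa(v,v)\le B<1$, and $U_v\ne0$. If $|\Omega_0|>0$, then the pairs $(v,w)$ with $v\in\Omega_0$ and $U(v,w)=1$ have positive measure. For almost all of them, $U_w$ does not vanish almost everywhere on $\Omega_0$, and so $a(U_vU_w)<a_w$. This gives $\kappa(v,w)<1/a_v\le B$, contradicting \eqref{eq:edge}.
\end{proof}

\subsection{Step 3: the graph of classes is bipartite}

A tight function satisfies $a(g)=e^{A+Bd(g)}$. So if $T$ is independent and $U'$ is a replacement on $T$ by tight rows, Lemma~\ref{lem:replace} gives
\begin{equation}\label{eq:tight}
 f(U')-f(U)\ge\tfrac B2\big(e(U')-e(U)\big).
\end{equation}
By Step 2, equality implies \eqref{eq:rigid}. Taking $w\in T$ there, it implies in particular that
\begin{equation}\label{eq:exp}
 \int_Te^{-Bd(U'_v)}\,dv=\int_Te^{-Bd_v}\,dv .
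\end{equation}
If $e(U')=e(U)$, then equality does hold in \eqref{eq:tight}, by maximality.

\begin{proposition}\label{prop:3}
Let $T$ be an independent set of positive measure, and let $g,g'$ be tight functions equal to $1$ on $T$.

(i) It is impossible that $d(g)<d_v<d(g')$ for all $v\in T$.

(ii) If $d(g)=d_v$ for all $v\in T$, then $g$ is the average of the rows $U_v$ over $T$.
\end{proposition}

\begin{proof}
For (i), replace the rows on $T$ by $g$ and $g'$, in the proportions that preserve $e(U)$. Since $z\mapsto e^{-Bz}$ is strictly convex, \eqref{eq:exp} fails. For (ii), replace all rows on $T$ by $g$ and apply \eqref{eq:rigid}.
\end{proof}

By (i), applied to subsets, $d_v$ has at most two essential values on any independent set. So $\Omega$ is a countable union of independent sets on which $d_v$ is constant. By (ii), almost all rows on such a set are equal. Grouping equal rows together, we obtain a partition of $\Omega$ into countably many independent \emph{classes}, of measures $u_i>0$. On the product of two classes, $U$ is identically $0$ or identically $1$. Let $\Gamma$ be the graph on the classes in which distinct $i,j$ are joined when $U=1$ on their product.

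We identify a set of classes with the indicator function of their union. The row of class $i$ is then $N[i]$. These sets are tight and distinct, and we put $d_i=d(N[i])$. Proposition~\ref{prop:3} now gives the following property.

\begin{quote}
$(\ast)$ For each class $i$, the tight sets $S\ne N[i]$ that contain $i$ either all have $d(S)<d_i$, or all have $d(S)>d_i$.
\end{quote}

Apply this to the sets $N[j]$ with $j\in N(i)$. The non-isolated vertices of $\Gamma$ split into a set $X$ of vertices whose neighbors all have smaller $d$, and a set $Y$ of vertices whose neighbors all have larger $d$. Every edge joins $X$ to $Y$, so $\Gamma$ is bipartite. By \eqref{eq:Zstep},
\[
 Z(\vx)=1+\sum_iz_i+\sum_{ij\in E(\Gamma)}z_iz_j,\qquad\text{where } z_i=e^{x_i}-1 .
\]
Keeping $\Gamma$ fixed, we regard $e$ and $f$ as functions of the vector $\vu$ of class measures. Thus
\[
 f(\vu)=\min_{\vx}\Big\{Z(\vx)-\sum_iu_i\Big(1+\log\frac{x_i}{u_i}\Big)\Big\},
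\]
where $\vx$ ranges over the vectors with $\log(x_i/u_i)$ bounded.

\subsection{Step 4: the neighborhoods are nested}

\begin{proposition}\label{prop:4}
The sets $N(i)$, $i\in X$, are totally ordered by inclusion.
\end{proposition}

\begin{proof}
Otherwise there are edges $ij$ and $i'j'$, with $i,i'\in X$, that form an induced matching. For small $\eps>0$, let
\[
 \vp=\eps\,\frac{\ve_i-\ve_j}{d_i-d_j},\qquad \vp'=\eps\,\frac{\ve_{j'}-\ve_{i'}}{d_{i'}-d_{j'}} .
\]
Then $e(\vu+\vp)=e(\vu)+2\eps$ and $e(\vu+\vp')=e(\vu)-2\eps$. Because the matching is induced, $\vu'=\vu+\vp+\vp'$ has $e(\vu')=e(\vu)$. Each of $\vp$ and $\vp'$ describes a replacement by tight rows on an independent set, and \eqref{eq:exp} fails for both. So \eqref{eq:tight} gives
\begin{equation}\label{eq:two}
 f(\vu+\vp)>f(\vu)+B\eps,\qquad f(\vu+\vp')>f(\vu)-B\eps .
\end{equation}

We combine the two moves by a lattice argument of the kind used by Topkis \cite{Top}. For two vectors, let $\vee$ take the coordinatewise maximum on $X$ and minimum outside $X$, and let $\wedge$ do the opposite. Then $\vu\vee\vu'=\vu+\vp$ and $\vu\wedge\vu'=\vu+\vp'$. Let $\vx$ and $\vx'$ be optimal for $\vu$ and $\vu'$. Every edge of $\Gamma$ has exactly one end in $X$, so the rearrangement inequality gives
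\[
 Z(\vx\vee\vx')+Z(\vx\wedge\vx')\le Z(\vx)+Z(\vx').
\]
It also gives, in each coordinate $k$,
\[
 (\vu\vee\vu')_k\log(\vx\vee\vx')_k+(\vu\wedge\vu')_k\log(\vx\wedge\vx')_k\ge u_k\log x_k+u'_k\log x'_k .
\]
The remaining terms depend only on the class measures, and their total is unchanged in each coordinate. Hence $f(\vu+\vp)+f(\vu+\vp')\le f(\vu)+f(\vu')$. By \eqref{eq:two} we get $f(\vu')>f(\vu)$, a contradiction.
\end{proof}

\subsection{Step 5: reduction to a star with two leaves}

\begin{proposition}\label{prop:5}
If $\Gamma$ has an edge, then $|X|=1$ and $|Y|=2$, where $|\cdot|$ counts classes.
\end{proposition}

\begin{proof}
Suppose that $|X|\ge2$, and let $Y_0=\bigcap_{i\in X}N(i)$. By Step 4 there are $i_1,i_2,\ldots\in X$, either all equal or all distinct, such that $N(i_k)$ decreases to $Y_0$. Let $X_0=\{i_1\}$ in the first case and $X_0=\emptyset$ in the second. Then $N[i_k]$ converges pointwise to $X_0\cup Y_0$. So this set is tight, and $d_{i_k}\to d(X_0\cup Y_0)$.

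The set $Y_0$ is nonempty. This is clear in the first case. In the second, any $j\in N(i_k)$ is adjacent to $i_1$, so $d_{i_k}>d_j>u_{i_1}$ for all $k$, and hence $d(Y_0)>0$.

Fix $j\in Y_0$, so that $N[j]=X\cup\{j\}$. All pairs between $X$ and $Y_0$ are edges of $\Gamma$. Thus $a(X'\cup Y')=a(X')a(Y')$ for $X'\subseteq X$ and $Y'\subseteq Y_0$, and consequently
\[
 \ell(X\cup Y_0)+\ell(X_0\cup\{j\})=\ell(X_0\cup Y_0)+\ell(X\cup\{j\})=2A .
\]
So $X\cup Y_0$ is tight. Since $X\ne X_0$, for large $k$ we have $d(N[j])<d_{i_k}<d(X\cup Y_0)$. Both tight sets contain $i_k$, which contradicts $(\ast)$.

Hence $X=\{i\}$ and $N(i)=Y$. We have $|Y|\ge2$, because distinct classes have distinct rows. If $|Y|\ge3$, partition $Y$ into nonempty sets $\{j\},Y_1,Y_2$. Let $S_k=\{i,j\}\cup Y_k$ and $\zeta_k=\sum_{l\in Y_k}z_l$, evaluated at the optimal $\vx$. Then $d(S_1)+d(S_2)=d_i+d_j$, while
\[
 \frac{a(S_1)a(S_2)}{a(N[i])a(N[j])}=\frac{(1+z_j+\zeta_1)(1+z_j+\zeta_2)}{(1+z_j+\zeta_1+\zeta_2)(1+z_j)}>1 .
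\]
So $\ell(S_1)+\ell(S_2)>2A$, which is impossible.
\end{proof}

\subsection{Step 6: excluding the star}

The star corresponds to the second family in the structure theorem of \cite{MN}, which does occur for fixed $q$. Here it is ruled out by the following inequality.

\begin{lemma}\label{lem:omega}
Let $p_1>p_2>1$, $M=p_1+p_2-1$ and $\omega(p)=p\log p\,\log(M/p)$. Then $\omega(p_1)<\omega(p_2)$.
\end{lemma}

\begin{proof}
Put $c=(M+1)/2$, $b=(M-1)/2$ and $k(\tau)=\omega(c+\tau)-\omega(c-\tau)$. We must show that $k<0$ on $(0,b)$. Since $\omega(1)=\omega(M)=0$ and $\omega'(1)=-\omega'(M)=\log M$, we have $k(b)=k'(b)=0$. Also $k(0)=k''(0)=0$. Direct differentiation gives
\[
 \omega'''(p)=p^{-2}\log(p^2/M),\qquad \omega''''(p)=2p^{-3}\big(1-\log(p^2/M)\big).
\]
Note that $c^2>M$. So $k'''(\tau)=\omega'''(c+\tau)+\omega'''(c-\tau)>0$ as long as $(c-\tau)^2\ge M$. For larger $\tau$ we have $k''''(\tau)<2(c+\tau)^{-3}-2(c-\tau)^{-3}<0$. Thus $k'''$ starts positive and changes sign at most once on $(0,b)$, and the same follows for $k''$. So there is $\tau_0\in(0,b]$ such that $k$ is strictly convex on $[0,\tau_0]$ and strictly concave on $[\tau_0,b]$. From $k(b)=k'(b)=0$ we get $k(\tau_0)\le0$ and $k<0$ on $[\tau_0,b)$. Convexity and $k(0)=0$ then give $k<0$ on $(0,\tau_0)$.
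\end{proof}

\begin{proposition}\label{prop:6}
The graph $\Gamma$ has no edges.
\end{proposition}

\begin{proof}
Suppose that it has, and let $X=\{0\}$ and $Y=\{1,2\}$. The star is a component of $\Gamma$. So, up to a term that does not involve $u_0,u_1,u_2$, the function $f(\vu)$ equals
\[
 \min_{x_0,x_1,x_2>0}\Big\{e^{x_0}(e^{x_1}+e^{x_2}-1)-\sum_{i=0}^2u_i\Big(1+\log\frac{x_i}{u_i}\Big)\Big\}.
\]
The Hessian in the variables $\log x_i$ is positive definite. Hence the minimizer is smooth in $\vu$, and $\partial f/\partial u_i=\log(u_i/x_i)$. With $p_i=e^{x_i}$ and $M=p_1+p_2-1$, the minimizer satisfies
\[
 u_0=x_0p_0M,\qquad u_1=x_1p_0p_1,\qquad u_2=x_2p_0p_2 .
\]
Assume $u_1\ge u_2$. For small $\tau\ge0$, replace $u_1$ and $u_2$ by $u_1e^\tau$ and $u_2e^{-\tau}$, and adjust $u_0$ to preserve their total. The star contributes $(u_0+u_1+u_2)^2-2u_1u_2$ to $e(\vu)$, so $e(\vu)$ stays constant. For $\tau>0$ we have $p_1>p_2>1$, and Lemma~\ref{lem:omega} gives
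\[
 \frac{df}{d\tau}=-u_1\log\frac M{p_1}+u_2\log\frac M{p_2}=p_0\big(\omega(p_2)-\omega(p_1)\big)>0,
\]
with all quantities evaluated at $\tau$. This contradicts maximality.
\end{proof}

\subsection{Step 7: the sizes of the parts}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Step 6, the maximizer $U$ has type $(u_i/t)$. For every kernel of this form,
\[
 f(\vu)=1+\sum_i\psi(u_i),\qquad\text{where }\ \psi(u)=\min_{x>0}\big\{e^x-1-u(1+\log(x/u))\big\}.
\]
The optimal $x$ satisfies $xe^x=u$, and $\psi'(u)=\log(u/x)=x$. So $\psi'$ is the inverse of the increasing, strictly convex function $xe^x$. It is therefore strictly increasing and strictly concave. Lemma~\ref{lem:seq}, applied to $u\mapsto\psi(tu)$, shows that $U$ has type $\valpha(s)$.
\end{proof}

\section{Counting colorings}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:value} (i)]
We may assume $P_G(q)>0$. Take $G'$ from Lemma~\ref{lem:blowup}, and let $s'=1/\rho(U_{G'})$ and $\lambda=n/q$. By Theorem~\ref{thm:kernel} and Lemma~\ref{lem:F} (i) with $\eta=1/n$,
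\[
 F_\lambda(U_{G'})\le F_\lambda(s')\le F_\lambda(s)+O(s\log n)\big(|1/s'-1/s|+1/n\big).
\]
Taking expectations and applying Lemma~\ref{lem:blowup} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value} (ii)]
Let $L=L(n,m)$ have part sizes $\mathbf n=(n_1,\dots,n_r)$. Then $2\le r\le\min(n,q)$ and $1\le n_r\le n/r$. All parts of $L$ and of $T_{r-1}(n)$ have size at most $2n/(r-1)\le4n/r$. From $m>t_{r-1}(n)$ we get $n^2/s<2n^2/(r-1)$, so $r=O(s)$. By the minimality of $n_r$, the graph $L$ has fewer than $m+n$ edges.

Replacing $n_1,\dots,n_{r-1}$ by their average changes each by at most $1$, and changes $\sum n_i^2$ by at most $r$. The resulting vector is $n\valpha(s^*)$ for some $s^*\le r$ with $|1/s^*-1/s|=O(1/n)$. By \eqref{eq:lip} and Lemma~\ref{lem:F} (i), we have $\Lambda_q(\mathbf n)=nF_{n/q}(s)+O(s\log n)$. It remains to prove that
\begin{equation}\label{eq:lower}
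 \log\big(P_L(q)/q^n\big)\ge\Lambda_q(\mathbf n)-O(rn/q+rn^{2/3}\log n).
\end{equation}
If $r>n^{1/3}/5$, this follows from $P_L(q)\ge\lfloor q/r\rfloor^n$ and $\Lambda_q\le0$. So assume $r\le n^{1/3}/5$.

Suppose first that $q\le n^{2/3}$. Taking every $x_i=n/q$ gives $\Lambda_q(\mathbf n)\le q\log r+\sum_i n_i\log(n_i/n)$. Give the parts disjoint palettes of sizes $q_i=1+\lfloor(q-r)n_i/n\rfloor$, so that $P_L(q)\ge\prod_i q_i^{n_i}$. The ratio of $q_i$ to $qn_i/n$ is at least $1-r/q$ if $q\ge2r$, and at least $1/8$ if $q<2r$. In both cases \eqref{eq:lower} follows.

Now let $q>n^{2/3}$. Put $D=5n^{2/3}$ and $M_i=n_i+D$, and let $\vx$ be optimal for $\Lambda_q(\mathbf M)$. Let $K(\vN)$ denote the complete multipartite graph with part sizes $\vN$. By \eqref{eq:egf}, the numbers
\begin{equation}\label{eq:prob}
 Z(\vx)^{-q}\,P_{K(\vN)}(q)\prod_i\frac{x_i^{N_i}}{N_i!}
\end{equation}
form the distribution of a sum $\vN$ of $q$ independent, identically distributed vectors. The $i$th coordinate of one summand has mean $x_ie^{x_i}/Z$ and second moment $(1+x_i)x_ie^{x_i}/Z$. By \eqref{eq:saddle}, \eqref{eq:lip} and $rD\le n$, we obtain $\E N_i=M_i$ and
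\[
 \sum_i\operatorname{Var}N_i\le2n(1+5n/q)\le12n^{4/3}.
\]
By Chebyshev's inequality, with probability at least $1/2$ we have $n_i\le N_i\le n_i+2D$ for all $i$. So for some $\vN$ in this box, \eqref{eq:prob} is at least $\frac12(2D+1)^{-r}$. Using $N_i!\ge(N_i/e)^{N_i}$ and then \eqref{eq:lip}, we get
\[
 \log\big(P_{K(\vN)}(q)/q^{\sum N_i}\big)\ge\Lambda_q(\vN)-O(r\log n)\ge\Lambda_q(\mathbf n)-O(rD\log n).
\]
Since $L$ is a subgraph of $K(\vN)$, a random coloring is at least as likely to be proper on $L$ as on $K(\vN)$. This proves \eqref{eq:lower}, and with it Theorems~\ref{thm:value} and~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangles}]
Let $G$ have $k_3(G)$ triangles. Its chromatic polynomial begins $q^n-mq^{n-1}+(\binom m2-k_3(G))q^{n-2}$. So its roots have sum $m$ and sum of squares $m+2k_3(G)$. Sokal \cite{Sok} proved that their moduli are at most $8$ times the maximum degree. Hence, for $q\ge16n$,
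\[
 \log\frac{P_G(q)}{q^n}=-\frac mq-\frac{m+2k_3(G)}{2q^2}+O\Big(\frac{n^4}{q^3}\Big).
\]
The same expansion applies to $L(n,m)$, which has $m+O(n)$ edges. Theorem~\ref{thm:main} with $q=\lceil n^{10/9}\rceil$ now gives $k_3(G)\ge k_3(L(n,m))-O(sn^{26/9}\log n)$.
\end{proof}

\section{Stability}\label{sec:stab}

When $q$ is proportional to $n$, Theorem~\ref{thm:stability} will follow from the equality case of Theorem~\ref{thm:kernel}. When $q=o(n)$, we need the corresponding statement for $\lambda=\infty$. We deduce it from the term of order $1/\lambda$ in Lemma~\ref{lem:F} (iii). Integrals again refer to Lebesgue measure.

\begin{proposition}\label{prop:infty}
Let $s>1$ and $\rho(U)\le1/s$. If $F_\lambda(U)\ge-H(s)$ for every $\lambda>0$, then $U$ has type $\valpha(s)$.
\end{proposition}

\begin{proof}
Write $H=H(s)$ and $\mathcal E(g)=\iint g(v)g(w)(1-U(v,w))$. This form is weakly continuous on bounded subsets of $L^2$. So the set $\mathcal I$ of functions $g:[0,1]\to[0,1]$ with $\mathcal E(g)=0$ is weakly compact and metrizable (compare \cite{HR}). For a weight $y$, let $\mu(y)=\max_{g\in\mathcal I}\int gy$. We first show that
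\begin{equation}\label{eq:KW}
 \limsup_{\lambda\to\infty}\frac1\lambda\log Z_U(\lambda y)\le\mu(y),
\end{equation}
by the method of Kleitman and Winston \cite{KW}. Fix $\eps>0$. By compactness there is $\delta>0$ such that $0\le x\le y$ and $\mathcal E(x)\le\delta\int y$ imply $\int x\le\mu(y)+\eps$. Given $0\le x\le y$, let $T=\{v:\int(1-U_v)x\ge\delta\}$. Separating the tuples that meet $T$ gives
\[
 Z_U(\lambda x)\le Z_U(\lambda x\one_{T^c})+\lambda\int_Tx(v)Z_U(\lambda xU_v)\,dv .
\]
The first term is at most $e^{\lambda(\mu(y)+\eps)}$. In the second, $\int xU_v\le\int x-\delta$. Iterating at most $\lceil\int y/\delta\rceil$ times bounds $Z_U(\lambda y)$ by $e^{\lambda(\mu(y)+\eps)}$ times a polynomial in $\lambda$. This proves \eqref{eq:KW}. By our assumption, it follows that $\mu(y)-1-\int\log y\ge-H$ for all weights $y$.

Next we use the duality familiar from graph entropy \cite{CKLMS}. Let $\mathcal K$ be the convex, weakly compact set of barycenters of probability measures on $\mathcal I$. If $h_\eps$ maximizes $\int\log(h+\eps)$ over $\mathcal K$, the first order condition gives $\mu(1/(h_\eps+\eps))\le1$. Hence $\int\log(h_\eps+\eps)\ge-H$. The sets $\{h\in\mathcal K:\int\log(h+\eps)\ge-H\}$ are thus nonempty, nested and weakly compact. So a maximizer $h\in\mathcal K$ of the weakly upper semicontinuous functional $\int\log h$ satisfies $\int\log h\ge-H$. In particular $h>0$ almost everywhere.

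Write $h=\E g$, where $g$ is a random element of $\mathcal I$ with law $\pi$. For each $g\in\mathcal I$ and $0<\tau<1$, maximality gives $\tau^{-1}\int\log(1-\tau+\tau g/h)\le0$. Monotone convergence as $\tau\to0$ yields $\int g/h\le1$. As $\E\int g/h=1$, the function $p_g=g/h$ is almost surely a probability density.

Given $g$, let $S$ be a tuple of independent samples from $p_g$, whose length is Poisson with mean $\lambda$. Then $U(S)=1$ almost surely. With respect to the measure that is $\lambda^k/k!$ times Lebesgue measure on $k$-tuples, $S$ has conditional density $e^{-\lambda}p_g(S)$. Let $\varphi$ be its unconditional density. Then $Z_U(\lambda y)\ge\E[y(S)/\varphi(S)]$. Jensen's inequality and $\E p_g=1$ give
\[
 \log Z_U(\lambda y)\ge\lambda\int\log y-\E\log\varphi(S)=\lambda\int\log y+\lambda-\lambda\,\E\int p_g\log p_g+I(g;S),
\]
where $I$ denotes mutual information. With $\xi=\E\int p_g\log(1/g)\ge0$, this says that
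\[
 F_\lambda(U)\ge\int\log h+\xi+\frac{I(g;S)}\lambda .
\]
On the other hand, $F_\lambda(U)\le-H+(H+o(1))/\lambda$ by Theorem~\ref{thm:kernel} and Lemma~\ref{lem:F} (iii). Therefore $\int\log h=-H$, $\xi=0$ and $I(g;S)\le H+o(1)$ as $\lambda\to\infty$.

Since $\xi=0$, the function $g$ is almost surely the indicator of the support of $p_g$. An infinite sequence of samples determines $p_g$, and hence $g$. So $I(g;S)$ tends to the Shannon entropy of $\pi$, which is infinite unless $\pi$ is purely atomic. Thus $\pi$ has atoms $\one_{A_j}$ with masses $\pi_j$ summing to $1$, and $-\sum_j\pi_j\log\pi_j\le H$. We have $h\ge\pi_j$ on $A_j$ and $\int_{A_j}1/h=1$. Consequently
\[
 H=-\int\log h=-\sum_j\pi_j\int_{A_j}\frac{\log h}h\le-\sum_j\pi_j\log\pi_j\le H .
\]
Equality forces $h=\pi_j$ on $A_j$. So the independent sets $A_j$ partition $[0,1]$, with $|A_j|=\pi_j$. In particular $\sum_j\pi_j^2\le\rho(U)\le1/s$.

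By Theorem~\ref{thm:kernel} and Lemma~\ref{lem:F} (ii) and (iii), every probability vector with sum of squares at most $1/s$ has entropy at least $H$. So Lemma~\ref{lem:seq} applies to $(\pi_j)$ with $\psi(u)=u\log u$, and $(\pi_j)$ is a permutation of $\valpha(s)$. Then $\sum_j\pi_j^2=1/s$, so $U$ vanishes outside the squares $A_j\times A_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Suppose that the theorem fails, and take a sequence of counterexamples $G$ with $\delta\to0$. Then $q,n\to\infty$. Passing to a subsequence, we may assume that $U_G\to U$ and that $\lambda_n:=n/q\to\lambda\in(0,\infty]$. Note that $\rho(U)=1/s$.

Theorem~\ref{thm:value} (ii), Lemma~\ref{lem:F} (i) and Lemma~\ref{lem:blowup} give $\E F_{\lambda_n}(U_{G'})\ge F_{\lambda_n}(s)-o(1)$. Here $F_{\lambda_n}(U_{G'})\le0$ and $F_{\lambda_n}(s)\ge-H(s)$. Moreover, $U_{G'}$ is within $o(1)$ of $U_G$ with probability $1-o(1)$. So we can choose outcomes $U_n=U_{G'}$ such that
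\[
 U_n\to U\qquad\text{and}\qquad F_{\lambda_n}(U_n)\ge F_{\lambda_n}(s)-o(1).
\]
If $\lambda<\infty$, upper semicontinuity gives $F_\lambda(U)\ge F_\lambda(s)$, and $U$ has type $\valpha(s)$ by Theorem~\ref{thm:kernel}. If $\lambda=\infty$, fix $\lambda'>0$ and a weight $y$. By \eqref{eq:submult}, $Z_{U_n}(\lambda_ny)\le Z_{U_n}(\lambda'y)^{\lceil\lambda_n/\lambda'\rceil}$. The counting fact then yields $F_{\lambda'}(U)\ge\limsup F_{\lambda_n}(U_n)\ge-H(s)$. So $U$ has type $\valpha(s)$ by Proposition~\ref{prop:infty}.

Finally, relabel $U_G$ so that it is close to $U$. Assign each vertex of $G$ independently to a part of $U$, with probability equal to the fraction of its interval lying in that part. The expected number of edges inside parts and non-edges between parts is $o(n^2)$, and the part sizes are $\alpha_in+o(n)$ with high probability. The part sizes of $L(n,m)$ are also $\alpha_in+o(n)$, apart from possibly one further part of size $o(n)$. So $G$ is $o(n^2)$-close to $L(n,m)$, a contradiction.
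\end{proof}

\section{Concluding remarks and open problems}

Our results are asymptotic. It would be interesting to find the exact extremal graphs when $q$ is proportional to $n$. Are they always $O(n)$-close to a complete multipartite graph?

When $q/n\to\infty$, every graph has $q^ne^{-o(n)}$ colorings, so the assumption $q\le Kn$ cannot simply be dropped from Theorem~\ref{thm:stability}. Theorem~\ref{thm:main} still distinguishes between dense graphs until $q$ is about $n^{7/6}$, as the expansion in the proof of Corollary~\ref{cor:triangles} shows. We do not know for how large $q$ the exactly extremal graphs remain close to $L(n,m)$. Similarly, for very sparse graphs our error term can exceed $\log(q^n/P_G(q))$, and one would like to determine the minimum of that quantity up to a factor $1+o(1)$.

Linial \cite{Lin} also asked for the maximum of $|P_G(q)|$ at negative integers $q$, where $q=-1$ counts acyclic orientations. Lemmas~\ref{lem:blowup} and~\ref{lem:replace} both rely on positivity, so our proof does not extend to that case.

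\end{document}
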